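\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm, amssymb}

\title{Strongly $n$-trivial Knots and Zero Surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Howards and Luecke that a
non-trivial knot of genus $g$ is not strongly $n$-trivial when
$n \geq 3g-1$. The proof works for all $n \geq 2g$.
\end{abstract}

\section{Introduction}

We first recall the problem and what is known about it.

\begin{definition}
A knot is ``strongly $n$-trivial'' if it has a diagram with $n+1$ marked
crossings such that changing any nonempty set of marked crossings produces
the unknot.
\end{definition}
{\em Note:} Such a knot is also said to be $(n+1)$-adjacent to the unknot.

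\medskip
This is a special case of $n$-triviality, the property that characterizes
the vanishing of Vassiliev invariants up to a given order [Gu], [NS].
Howards and Luecke constructed non-trivial strongly $n$-trivial knots for
every $n$. Their main theorem says that the genus of such knots has to grow
with $n$.

\begin{theorem} {\rm ([HL])}
If $k$ is a knot of genus $g \geq 1$ and $n \geq 3g-1$, then $k$ is not
strongly $n$-trivial.
\label{thm:hl}
\end{theorem}

The argument of [HL] shows that a certain link exterior is irreducible,
finds a minimal genus Seifert surface in it, turns the marked crossings into
essential arcs on that surface, and proves that no two of the arcs are
parallel. It ends by counting the arcs. Kalfagianni and Lin [KL] adapt this
argument to adjacency to any knot of smaller genus. A Seifert surface of
genus $g$ carries as many as $6g-3$ disjoint, pairwise non-parallel
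essential arcs, so the count by itself gives only $n+1 \leq 6g-3$, and this
is the bound recorded in [KL, Theorem 1.3]. We will obtain
Theorem~\ref{thm:hl} as stated from the following stronger result.

\begin{theorem}
Let $k$ be a knot of genus $g \geq 1$. Suppose that $k$ has a diagram with
$m$ marked crossings such that changing any nonempty set of marked crossings
produces a knot of genus less than $g$. Then $m \leq 2g$.
\label{thm:main}
\end{theorem}

\begin{corollary}
A knot of genus $g \geq 1$ is not strongly $n$-trivial for any $n \geq 2g$.
\label{cor:main}
\end{corollary}
{\em Note:} The corollary follows by taking $m=n+1$. It contains
Theorem~\ref{thm:hl} because $2g \leq 3g-1$.

\medskip
The idea is to do $0$-surgery on the circles that link the marked crossings.
A short induction shows that changing any one crossing still lowers the
Thurston norm after $0$-surgery on all the other circles. But if $m>2g$,
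then one of the circles bounds a disk missing the knot after $0$-surgery on
the others, and changing its crossing does nothing. We never have to check
that a manifold is irreducible, that a surface is incompressible, or that
arcs are essential or non-parallel.

The one deep ingredient is the theorem of Gabai that is also used in [HL]
and [KL]. Here $x_N(S)$ is the Thurston norm of the class of a surface $S$
in $H_2(N,\partial N)$.

\begin{theorem} {\rm (Corollary 2.4 of [G1])}
Let $N$ be a compact, connected, oriented, irreducible $3$-manifold bounded
by tori. Let $P$ be one of these tori, and let $N(\alpha)$ be the filling of
$P$ along the slope $\alpha$. If $S$ is a properly embedded oriented surface
in $N$ that misses $P$, then $x_{N(\alpha)}(S) \leq x_N(S)$ for all
$\alpha$, and the inequality is strict for at most one $\alpha$.
\label{thm:gabai}
\end{theorem}
{\em Note:} See [BT, Section 1] for this formulation, and for the remark
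that no atoroidality hypothesis is needed.

\medskip
Applying Theorem~\ref{thm:gabai} to a single linking circle, with $0$ among
the slopes compared, is an idea of Gabai [G2] and of Scharlemann and
Thompson [ST]. Applying it to the circles in turn to find a minimal genus
Seifert surface that misses them all is due to [HL]. What we add is to carry
the slope $0$ through the induction. This lets any planar surface do the
work that is done in [HL] by the annulus between two parallel linking
circles.

\section{Notation}
\label{sect:notation}

Let $k$, $g$ and $m$ be as in Theorem~\ref{thm:main}. At the marked
crossings choose disjoint crossing disks $D_1,\dots,D_m$. Thus $k$ meets
$D_i$ in two points of opposite sign, and the $i$th crossing is changed by
surgery of slope $\epsilon_i=\pm 1$ on the linking circle
$c_i=\partial D_i$. Write $M$ for the exterior of
$k\cup c_1\cup\dots\cup c_m$ and $P_i$ for the boundary torus around $c_i$.
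On $P_i$ the meridian has slope $\infty$ and the preferred longitude has
slope $0$.

A {\em state} is a sequence $s=(s_1,\dots,s_m)$ with
$s_i\in\{\infty,\epsilon_i,0,*\}$. We form $M(s)$ by filling each $P_i$
along $s_i$, where $s_i=*$ means that $P_i$ is left unfilled. Since
$\mathrm{lk}(k,c_i)=0$ for every $i$, the knot $k$ has Seifert surfaces in
$M$, that is, Seifert surfaces missing the linking circles. Each of these
lies in every $M(s)$.

Recall from [T] that $\chi_-(S)$ is the sum of $\max\{0,-\chi\}$ over the
components of $S$, and that $x_N(S)$ is the least value of $\chi_-$ on
properly embedded oriented surfaces homologous to $S$. When $\partial N$
consists of tori, we can cap off inessential boundary curves of a surface by
disks, and then join adjacent, oppositely oriented boundary curves by
annuli. This preserves the class and does not increase $\chi_-$. So the norm
is always realized by a surface that meets each boundary torus in a possibly
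empty family of coherently oriented essential curves. In particular, if $N$
is a knot exterior or is $M$, and $F$ is a Seifert surface in $N$, then
$x_N(F)$ is realized by a surface whose boundary is a single longitude of
the knot. Closed components separate $S^3$ and may be discarded. Hence
\begin{equation}
x_N(F)=\max\{0,\,2h-1\},
\label{eq:genus}
\end{equation}
where $h$ is the least genus of a Seifert surface in $N$.

\section{Reducible manifolds}

\begin{lemma}
Theorem~\ref{thm:gabai} remains true when $N$ is reducible.
\label{lemma:reducible}
\end{lemma}

\begin{proof}
Write $N=N_0\,\#\,N_1$, where $N_0$ is the prime summand containing $P$. As
$N_0$ has boundary, it is irreducible. Also
$N(\alpha)=N_0(\alpha)\,\#\,N_1$. In a connected sum, $H_2$ relative to the
boundary is the direct sum of the corresponding groups of the summands. The
norm is additive, because surgery along innermost disks moves any surface
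off the summing sphere, preserving its class and not increasing $\chi_-$.
Such surgery turns $S$ into $S_0\cup S_1$ with $S_j\subset N_j$, and
\[
x_N(S)-x_{N(\alpha)}(S)=x_{N_0}(S_0)-x_{N_0(\alpha)}(S_0).
\]
Now apply Theorem~\ref{thm:gabai} to $N_0$.
\end{proof}

\section{Norms of Seifert surfaces}

In this section we follow a Seifert surface through all of the fillings at
once.

\begin{theorem}
Let $F$ be any Seifert surface for $k$ in $M$, and put $x(s)=x_{M(s)}(F)$.
If $s_j=\epsilon_j$ for some $j$, then $x(s)<2g-1$. Otherwise $x(s)=2g-1$.
\label{thm:norms}
\end{theorem}

\begin{proof}
We induct on the number of entries of $s$ that are $0$ or $*$.

\medskip
{\bf The base case:} If there are none, then $M(s)$ is the exterior of the
knot obtained from $k$ by changing the crossings with $s_j=\epsilon_j$, and
$F$ is a Seifert surface for that knot. The claim follows from
(\ref{eq:genus}) and the hypothesis of Theorem~\ref{thm:main}.

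\medskip
{\bf The inductive step:} Suppose $s_i$ is $0$ or $*$. Let $s^\epsilon$,
$s^\infty$ and $s^*$ be the states obtained by replacing $s_i$ with
$\epsilon_i$, $\infty$ and $*$. The inductive hypothesis applies to the
first two, and in particular $x(s^\epsilon)<2g-1$. By
Lemma~\ref{lemma:reducible}, no filling of $P_i$ in $M(s^*)$ raises the norm
of $F$, and at most one lowers it. Therefore
\[
x(s)\leq x(s^*)=\max\{x(s^\epsilon),\,x(s^\infty)\}.
\]
If $s_j=\epsilon_j$ for some $j$, then $x(s^\infty)<2g-1$ too, so
$x(s)<2g-1$. If not, then $x(s^\infty)=2g-1$, so $x(s^*)=2g-1$. In this case
$\epsilon_i$ is the one slope that lowers the norm, and hence $x(s)=2g-1$.
\end{proof}

Taking $s=(*,\dots,*)$ and using (\ref{eq:genus}) gives the counterpart of
[HL, Theorem 4.1].

\begin{corollary}
The knot $k$ has a Seifert surface of genus $g$ that misses the linking
circles.
\label{cor:surface}
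\end{corollary}

\section{Linking circles on a closed surface}

We can now prove Theorem~\ref{thm:main}, and with it
Corollary~\ref{cor:main} and Theorem~\ref{thm:hl}.

\begin{proof}
Let $F$ be the surface given by Corollary~\ref{cor:surface}, made transverse
to the crossing disks. Then $F\cap D_i$ consists of one arc, which joins the
two points of $k\cap D_i$, and possibly some circles. Let $H$ be a thin
regular neighborhood of $F$ in $S^3$. Its boundary $\Sigma$ is a closed
connected surface of genus $2g$ that misses $F$.

The component of $H\cap D_i$ containing the arc is a disk. Shrink $D_i$ to
this disk (compare [KL, Section 3]). The circle $c_i$ moves across an
annulus in $D_i-k$, so the link $k\cup c_1\cup\dots\cup c_m$ changes only by
an isotopy. The new linking circles lie on $\Sigma$ and therefore miss $F$,
so Theorem~\ref{thm:norms} applies to them and to $F$. We use these circles
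from now on.

The surface $\Sigma\cap M$ is $\Sigma$ cut along $c_1,\dots,c_m$. Its
boundary curves on $P_i$ have slope $0$, because a parallel copy of $c_i$ in
$\Sigma$ misses $D_i$.

Suppose that $m>2g$. Capping off the $2m$ boundary curves of $\Sigma\cap M$
with disks gives a closed orientable surface of Euler characteristic
\[
2-4g+2m\geq 4.
\]
At least two of its components are spheres, so at least two components of
$\Sigma\cap M$ are planar. Let $Q$ be one of them. Since $\Sigma$ is
connected and $Q$ is not the only component, some linking circle, say $c_1$,
has $Q$ on just one side. Thus $Q$ has exactly one boundary curve on $P_1$.

In $M(*,0,\dots,0)$ the other boundary curves of $Q$ bound disjoint meridian
disks of the filling solid tori. Adding these to $Q$ gives a properly
embedded disk $E$ that misses $F$ and whose boundary has slope $0$ on $P_1$.
A full twist along $E$, in the appropriate direction, is a homeomorphism of
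$M(*,0,\dots,0)$ that fixes $F$ and takes the slope $\infty$ on $P_1$ to the
slope $\epsilon_1$. It extends to a homeomorphism between the two fillings,
so
\[
x(\infty,0,\dots,0)=x(\epsilon_1,0,\dots,0).
\]
By Theorem~\ref{thm:norms} the left side equals $2g-1$ and the right side is
smaller. This contradiction shows that $m\leq 2g$.
\end{proof}

The proof also covers generalized crossing changes, for which
$\epsilon_i=1/q_i$ with $q_i$ a nonzero integer. One simply twists $|q_1|$
times along $E$. So the bound $6g-3$ of [KL, Theorem 1.3] may be replaced by
$2g$ as well.

\section{Constructing extremal examples}

Theorem~\ref{thm:main} is sharp in every genus. Mark $2g$ of the crossings
in the standard diagram of the $(2,2g+1)$ torus knot, which has genus $g$.
Changing $j$ of them, where $1\leq j\leq 2g$, gives the $(2,2g+1-2j)$ torus
knot. This has genus less than $g$, since $|2g+1-2j|\leq 2g-1$.

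For $g=1$ this is the observation of [HL] that the trefoil is strongly
$1$-trivial, so Corollary~\ref{cor:main} is sharp in genus one. We do not
know whether the corollary is sharp in higher genus.

\section{References}

\setlength{\parindent}{0pt}
\setlength{\parskip}{.15in}

[BT] Baker, Kenneth L.; Taylor, Scott A., {\it Dehn filling and the Thurston
norm}. J. Differential Geom. 112 (2019), no. 3, 391--409.

[G1] Gabai, David, {\it Foliations and the topology of 3-manifolds. II}.
J. Differential Geom. 26 (1987), 461--478.

[G2] Gabai, David, {\it Genus is superadditive under band connected sum}.
Topology 26 (1987), 209--210.

[Gu] Gusarov, M., {\it On $n$-equivalence of knots and invariants of finite
degree}. Topology of manifolds and varieties, 173--192, Adv. Soviet Math.
18, Amer. Math. Soc., Providence, RI, 1994.

[HL] Howards, Hugh; Luecke, John, {\it Strongly $n$-trivial knots}.
arXiv:math/0004183; Bull. London Math. Soc. 34 (2002), 431--437. Our
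statements and comments refer to the arXiv version.

[KL] Kalfagianni, Efstratia; Lin, Xiao-Song, {\it Knot adjacency, genus and
essential tori}. Pacific J. Math. 228 (2006), no. 2, 251--275;
arXiv:math/0403024.

[NS] Ng, Ka Yi; Stanford, Ted, {\it On Gusarov's groups of knots}. Math.
Proc. Cambridge Philos. Soc. 126 (1999), 63--76.

[ST] Scharlemann, Martin; Thompson, Abigail, {\it Link genus and the Conway
moves}. Comment. Math. Helv. 64 (1989), no. 4, 527--535.

[T] Thurston, William P., {\it A norm for the homology of 3-manifolds}. Mem.
Amer. Math. Soc. 59 (1986), no. 339, 99--130.

\end{document}
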